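\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\W}{{\textstyle\bigwedge}}

\title{A short proof of Voisin's theorem on the birational Kodaira problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Every compact K\"ahler surface can be deformed to a projective one
(Kodaira \cite{kodaira}). From dimension $4$ on, topology alone may
forbid such a deformation:

\begin{theo} (Voisin \cite{voisin1}) Each dimension $\geq4$ contains a
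compact K\"ahler manifold which is not homotopy equivalent to any
projective manifold.
\end{theo}

The obstruction in \cite{voisin1} is created by blowing up, and it
disappears on blowing down again. Buchdahl, Campana and Yau asked
whether a change of bimeromorphic model can always remove the
obstruction. It cannot:

\begin{theo}\label{main} (Voisin \cite{voisin2}) For every even
$d\geq8$ there is a compact K\"ahler manifold $X$ of dimension $d$ such
that no compact complex manifold $X'$ bimeromorphic to $X$ is homotopy
equivalent to a projective manifold.
\end{theo}

We give here a short proof of this theorem. As in \cite{voisin2}, we
obtain more, namely that no projective manifold has the rational
cohomology ring of $X'$ (Theorem \ref{maincoh}). The bound $8$ is the
one stated in the 2004 preprint of \cite{voisin2}. The examples
treated there have dimension $2n+2$ with $n\geq4$, and the result is
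accordingly quoted with $d\geq10$ in \cite{GS}. Our proof includes
$d=8$ and, for homotopy types, also $d=6$.

We keep from \cite{voisin1}, \cite{voisin2} the torus $T$ with its
special endomorphism $\phi$, the $\PP^1\times\PP^1$-bundle over
$T\times\hT$ made from two Poincar\'e bundles, the use of the scarcity
of its subvarieties, and the idea of reading $\wedge^2\phi$ in the
squares of the two Poincar\'e classes. But we divide by a single, free,
involution. The quotient is then smooth and, unlike Voisin's, it retains
$H^1(T)$. Projective bundles over tori had been considered for the
Kodaira problem by Demailly, Eckl and Peternell \cite{DEP}. An \'etale
double cover is also combined with two Poincar\'e bundles by Hacon and
Wang \cite{HW}, who construct a log canonical variety of dimension $13$
with no algebraic approximation.

The main simplification is in the cohomological argument. In
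\cite{voisin2}, several subspaces of $H^2(X')$ are recovered from the
components and singularities of certain quadratic and cubic loci, so
that a lemma of Deligne shows them to be sub-Hodge structures. We need
no description of $H^2(X')$. We show that the general fibre of any model
$X'$ has two rulings, which give two relations in degree $4$, and we
apply the Leibniz rule to these relations. That the Hodge grading is a
derivation of the cohomology ring is the infinitesimal form of the
principle behind Deligne's lemma (see \cite{huybrechts}, 1.2). Apart
from basic Hodge theory, we use only Hironaka's elimination of
indeterminacies and elementary facts on tori and toric surfaces.

\section{Construction of the manifolds $X$}
Fix $n\geq3$ and a monic polynomial $F\in\Z[t]$ of degree $2n$ which
satisfies Voisin's condition:

\medskip
(*) {\it $F$ has no real root, and its Galois group is the full
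symmetric group $\mathfrak{S}_{2n}$.}
\medskip

\noindent (One forces the Galois group by prescribing $F$ modulo $2$,
$3$ and $5$, and then adds a large multiple of $30$; see \cite{GS},
3.1.) Let $\Gamma=\Z[t]/(F)$. An isomorphism of $\R$-algebras
$\Gamma\otimes\R\cong\C^n$ gives a complex torus $T=\C^n/\Gamma$, on
which multiplication by $t$ is an endomorphism $\phi$. Put
$$V=H^1(T,\Q),\qquad f=\phi^*\in{\rm End}\,V.$$
The characteristic polynomial of $f$ is $F$, and $\Q[f]$ is a field.

Let $\hT$ be the dual torus and $A=T\times\hT$. Then $H^1(\hT,\Q)=V^*$
and $H^*(A,\Q)=\W V\otimes\W V^*$. The Poincar\'e bundle $\mathcal P_1$
on $A$ and its pull-back $\mathcal P_2=(\phi,Id)^*\mathcal P_1$ have
first Chern classes $Id$ and $f$ in
$${\rm End}\,V=V\otimes V^*\subset H^2(A,\Q).$$
Choose $\tau\in T$ of order $2$. The involution
$$\iota(x,y)=(x+\tau,-y)$$
of $A$ has no fixed point, and it acts by $+1$ on $V$ and by $-1$ on
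$V^*$. It lifts to an involution of
$E_k=\mathcal P_k\oplus\iota^*\mathcal P_k$ which exchanges the
summands. We define
$$\tX=\PP(E_1)\times_A\PP(E_2),\qquad X=\tX/\iota.$$
Since $\tX$ is compact K\"ahler and $\iota$ acts freely, $X$ is a
compact K\"ahler manifold. Its dimension is $2n+2$.

The ratio of the two homogeneous coordinates on $\PP(E_k)$ is a
meromorphic section $z_k$ of the pull-back of
$L_k=\mathcal P_k\otimes\iota^*\mathcal P_k^{-1}$. For $u\in\Z^2$, the
monomial $z^u=z_1^{u_1}z_2^{u_2}$ is thus a meromorphic section on $\tX$
of the pull-back of $L^u=L_1^{u_1}\otimes L_2^{u_2}$, and
\begin{equation}\label{monomial}
\iota^*z^u=z^{-u},\qquad c_1(L^u)=\psi_u:=2(u_1Id+u_2f).
\end{equation}
For $u\neq0$, the endomorphism $\psi_u$ of $V$ is invertible.

Theorem \ref{main} is a consequence of the following statement.

\begin{theo}\label{maincoh} Let $X'$ be a compact complex manifold
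bimeromorphic to $X$. Then $H^*(X',\Q)$ is not isomorphic, as a graded
algebra, to the rational cohomology of a projective manifold.
\end{theo}

\section{Two relations in the cohomology ring of $X'$}
We start with two lemmas on the tori, which are essentially in
\cite{voisin1}, \cite{voisin2}. We include their proofs.

\begin{lemm}\label{hodge} Let $H$ be a rational Hodge structure of type
$\{(1,0),(0,1)\}$ having an endomorphism with characteristic polynomial
$F$. Then there is no non-zero Hodge class in $H\otimes H$, nor in
$\W^{2k}H$ for $0<k<n$.
\end{lemm}
{\bf Proof.} The endomorphism has simple eigenvalues. Number its
eigenvectors so that $e_1,\dots,e_n$ have type $(1,0)$ and
$e_{n+1},\dots,e_{2n}$ have type $(0,1)$. The group ${\rm Aut}(\C)$
fixes rational tensors and, by (*), induces all permutations of the
lines $\C e_i$. So the set of monomials occurring in a rational tensor
is stable under $\mathfrak S_{2n}$. A non-zero element of $H\otimes H$
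therefore involves $e_1\otimes e_1$ or $e_1\otimes e_2$, which are not
of type $(1,1)$. A non-zero element of $\W^{2k}H$ involves
$e_1\wedge\dots\wedge e_{2k}$, which is not of type $(k,k)$.
\cqfd

\begin{lemm}\label{subsets} Every irreducible closed analytic subset
$Z\neq A$ of $A$ lies in a fibre of $A\to T$ or of $A\to\hT$.
\end{lemm}
{\bf Proof.} A subvariety of a compact K\"ahler manifold has a non-zero
Hodge class. So by Lemma \ref{hodge} the proper analytic subsets of $T$
and of $\hT$ are finite. If the statement fails, $Z$ therefore maps onto
both factors. The general fibre of $Z\to T$ is a proper analytic subset
of $\hT$, hence finite. Thus $Z\to T$ is a finite \'etale cover outside
a finite subset of $T$. Removing this subset does not change $\pi_1(T)$,
so $Z$ is bimeromorphic to a torus isogenous to $T$. The same holds for
$\hT$. Since bimeromorphic tori are isomorphic, $T$ and $\hT$ are
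isogenous. This gives a non-zero Hodge class in
${\rm Hom}(V^*,V)=V\otimes V$, contradicting Lemma \ref{hodge}.
\cqfd

Let now $X'$ be as in Theorem \ref{maincoh}. By Hironaka's theorem
(\cite{hironaka}; see \cite{AKMW}, 1.2), there is a finite sequence
$X''\to X$ of blow-ups with smooth centres such that the induced map
$X''\to X'$ is holomorphic. Modifications of manifolds preserve $\pi_1$,
so $\tX\to X$ determines \'etale double covers $\tX''$ and $\tX'$ of
$X''$ and $X'$. We still write $\iota$ for their involutions. We get
$\iota$-equivariant holomorphic maps
$$\tX''\stackrel{\mu}{\longrightarrow}\tX'\stackrel{q}{\longrightarrow}A,$$
because a meromorphic map from a manifold to a torus is holomorphic.

We regard $H^*(X')$ as the $\iota$-invariant part of $H^*(\tX')$, and we
use the same letter for a class on $A$ and for its pull-back by $q$. The
map $q^*$ is an isomorphism in degree $1$, so that
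$$H^1(X',\Q)=V.$$
The elements of $\W^2V^*$ are invariant as well, and define classes on
$X'$.

We may view $z^u$ as a meromorphic section of $q^*L^u$. On a general
fibre $S=q^{-1}(a)$ it is a meromorphic function, once we choose bases
of $L_1$ and $L_2$ at $a$. The only geometric information we need on
$X'$ is the following.

\begin{prop}\label{rulings} There are linearly independent
$u,u'\in\Z^2$ such that $z^u$ and $z^{u'}$ define holomorphic maps
$S\to\PP^1$ on the general fibre $S$ of $q$.
\end{prop}
{\bf Proof.} We use the language of toric surfaces \cite{fulton}. A
smooth complete fan $\Sigma$ in $\R^2$ defines a toric surface with
coordinates $z_1,z_2$. Each ray $\rho$, identified with its primitive
vector, gives a boundary curve $C_\rho$, along which $z^u$ has order
$\langle u,\rho\rangle$. Twisting this surface by the
$(\C^*)^2$-bundle attached to $(L_1,L_2)$ gives a bundle
$B_\Sigma\to A$, stratified by the cones of $\Sigma$.

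We claim that {\it over some dense, $\iota$-stable, Zariski open set
$U\subset A$, the modification $\tX''$ of $\tX$ coincides with
$B_\Sigma$, for a fan with $\Sigma=-\Sigma$.} This holds for $\tX$
itself, with the fan of the four quadrants. Suppose that it holds before
one of the blow-ups, and let $Z$ be a component of the centre, lifted to
the double cover. We may assume that $Z$ has codimension $\geq2$. If $Z$
does not dominate $A$, we remove its image from $U$. Otherwise $Z\to A$
is generically finite. The boundary divisors extend to the compact
manifold, as components of the divisors of $z_1$ and $z_2$. So we can
shrink $U$ until $Z_U\to U$ is finite \'etale and $Z_U$ lies in the
stratum of a single cone $\sigma$.

If $\dim\sigma<2$, choose $u\neq0$ orthogonal to $\sigma$. Then $z^u$
has neither zero nor pole on this stratum, and trivializes the pull-back
of $L^u$ to $Z_U$. Hence $c_1(L^u)$ vanishes in $H^2(U,\Q)$. But
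$A\smallsetminus U$ has codimension $\geq2$ by Lemma \ref{subsets}, so
$H^2(A,\Q)$ injects into $H^2(U,\Q)$, and this contradicts
(\ref{monomial}). Thus $\dim\sigma=2$, the set $Z_U$ is the section of
fixed points attached to $\sigma$, and blowing it up subdivides
$\sigma$. The centre is $\iota$-stable, and by (\ref{monomial}) $\iota$
exchanges the strata of $\sigma$ and $-\sigma$. So the new fan is again
symmetric, and the claim follows.

Over a general $a\in A$, the map $\mu$ is a birational morphism
$S''\to S$ of smooth surfaces, where $S''$ is toric with fan $\Sigma$.
The curves it contracts have negative self-intersection, so they are
stable under $(\C^*)^2$ and are among the $C_\rho$. Say that $\rho$ {\it
survives} if $C_\rho$ is not contracted, that is, if the divisor of
$\tX''$ swept out by $C_\rho$ is not $\mu$-exceptional. Since $\mu$
commutes with $\iota$, if $\rho$ survives then so does $-\rho$. The
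surviving rays span $\R^2$, since otherwise some non-constant $z^u$
would have no zero and no pole on $S$.

Let $\rho$ survive and let $u\neq0$ be orthogonal to $\rho$. As $\rho$
and $-\rho$ are both rays of $\Sigma$, the form $u$ does not change sign
on any cone of $\Sigma$. So $z^u:S''\to\PP^1$ is holomorphic. It is
constant, equal to $0$ or $\infty$, on each boundary curve other than
$C_{\pm\rho}$, hence on each contracted curve. It therefore descends to
$S$. Two independent surviving rays now provide $u$ and $u'$.
\cqfd

Fix such $u,u'$ and put $p=c_1(L^u)$, $p'=c_1(L^{u'})$. As $\iota$
changes the sign of $p$ and $p'$, their squares define classes on $X'$.
Let $q_*:H^{k+4}(\tX')\to H^k(A)$ be the Gysin map.

\begin{coro}\label{relations} There are $h,h'\in H^2(X',\Q)$ such that
$q_*(hh')\neq0$ and
$$(h^2-p^2)\,j=(h'^2-p'^2)\,j=0\qquad
\mbox{for all }j\in V\otimes\W^2V^*.$$
\end{coro}
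{\bf Proof.} Let $D_0$ and $D_\infty$ be the divisors of zeros and of
poles of $z^u$ on $\tX'$. They are exchanged by $\iota$, so
$h=[D_0]+[D_\infty]$ is a class on $X'$. From $p=[D_0]-[D_\infty]$ we
get
$$h^2-p^2=4[D_0][D_\infty].$$
On a general $S$, these divisors cut out two distinct fibres of
$z^u:S\to\PP^1$. So $q(D_0\cap D_\infty)\neq A$. By Lemma \ref{subsets},
this image is contained in $(\Omega\times\hT)\cup(T\times\widehat\Omega)$,
where $\Omega$ and $\widehat\Omega$ are finite disjoint unions of open
balls. For $v\in V$ and $\beta\in\W^2V^*$, the classes $[D_0]$,
$[D_\infty]$, $v$, $\beta$ vanish respectively on the open sets
$$\tX'\smallsetminus D_0,\quad\tX'\smallsetminus D_\infty,\quad
q^{-1}(\Omega\times\hT),\quad q^{-1}(T\times\widehat\Omega).$$
These sets cover $\tX'$, so the product of the four classes is zero.

Define $h'$ in the same way from $u'$. The number $q_*(hh')$ is four
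times the degree of $(z^u,z^{u'}):S\to\PP^1\times\PP^1$, that is,
$4|\det(u,u')|\neq0$.
\cqfd

\section{Proof of Theorem \ref{maincoh}}
By a derivation of a graded algebra we mean a linear map $\theta$ which
preserves degrees and satisfies $\theta(xy)=\theta(x)y+x\theta(y)$.

\begin{prop}\label{derivation} Every derivation $\theta$ of $H^*(X',\C)$
commutes with $f$ on $H^1(X',\C)=V_\C$.
\end{prop}

Let us first deduce the theorem from it.

\medskip\noindent
{\bf Proof of Theorem \ref{maincoh}.} Suppose that $Y$ is projective and
identify $H^*(Y,\Q)$ with $H^*(X',\Q)$. The map which multiplies
$H^{r,s}(Y)$ by $r$ is a derivation. By Proposition \ref{derivation},
$f$ preserves its eigenspaces $H^{1,0}(Y)$ and $H^{0,1}(Y)$. Lemma
\ref{hodge} then shows that
$$\W^2H^1(Y,\Q)=H^2({\rm Alb}\,Y,\Q)$$
has no non-zero Hodge class. This is absurd, since ${\rm Alb}\,Y$ is an
abelian variety of dimension $n$.
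\cqfd

\noindent
{\bf Proof of Proposition \ref{derivation}.} All spaces are complexified
in this proof. Put $m=q_*(hh')$ and define
$$\pi:H^*(\tX')\to H^*(A),\qquad\pi(x)=\frac1m\,q_*(xhh').$$
By the projection formula $\pi$ is $H^*(A)$-linear, and $\pi(1)=1$. In
particular $q^*$ is injective. The derivation $\theta$ preserves
$V=H^1(X')$, hence also $\W^2V$. Write $\theta_1$ and $\theta_2$ for its
restrictions to these two spaces.

Let $\delta=h^2-p^2$. For $j,j'\in V\otimes\W^2V^*$ we have
$\delta j=\delta j'=0$ by Corollary \ref{relations}, and so
\begin{equation}\label{twice}
\theta(\delta)jj'=\theta(\delta j)j'-\delta\,\theta(j)j'=0.
\end{equation}
The products $jj'$ span $\W^2V\otimes\W^4V^*$. Since $2n-2\geq4$, it
follows that
\begin{equation}\label{killed}
b\,\delta=b\,\theta(\delta)=0\qquad
\mbox{for all }b\in\W^{2n-2}V\otimes\W^{2n-2}V^*.
\end{equation}
For such a class $b$ we therefore have
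$$b\,\theta(p^2)\,hh'=2b\,h^2\,\theta(h)h'=2b\,p^2\,\theta(h)h'.$$
Applying $\frac1mq_*$, we find $b\,\pi(\theta(p^2))=c\,b\,p^2$, where
$c=\frac2mq_*(\theta(h)h')$ is a number. By Poincar\'e duality on $A$,
this says that
\begin{equation}\label{component}
\mbox{the component of $\pi(\theta(p^2))$ in $\W^2V\otimes\W^2V^*$ is
$c\,p^2$.}
\end{equation}

We now compute this component in a second way. If $(v_i)$ is a basis of
$V$, then $p=\sum_i\psi_u(v_i)v_i^*$, so that
$$p^2=-2\sum_{i<k}\psi_u(v_i)\psi_u(v_k)\,v_i^*v_k^*.$$
In $\W^2V\otimes\W^2V^*={\rm End}(\W^2V)$ this reads $p^2=-2g$, where
$g=\wedge^2\psi_u$. Next, for $\alpha\in\W^2V$ and $\beta\in\W^2V^*$,
$$\pi(\theta(\alpha\beta))=\theta_2(\alpha)\beta+\alpha\,\pi(\theta(\beta)).$$
Let $\eta\in{\rm End}(\W^2V)$ be the transpose of the map which sends
$\beta$ to the component of $\pi(\theta(\beta))$ in $\W^2V^*$. Then
(\ref{component}) becomes
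$$\theta_2\,g+g\,\eta=c\,g.$$
The maps $\pi$ and $\eta$ do not change when $h$ and $h'$ are exchanged.
So we also have $\theta_2\,g'+g'\eta=c'g'$ for some number $c'$, with
$g'=\wedge^2\psi_{u'}$. Eliminating $\eta$ gives
$$g^{-1}\theta_2\,g-g'^{-1}\theta_2\,g'=(c-c')Id,$$
and taking traces gives $c=c'$. The left-hand side is the image of
$$\psi_u^{-1}\theta_1\psi_u-\psi_{u'}^{-1}\theta_1\psi_{u'}$$
under the representation of the Lie algebra $\mathfrak{gl}(V)$ on
$\W^2V$, which is faithful because $\dim V\geq3$. Hence $\theta_1$
commutes with
$$\psi_u\psi_{u'}^{-1}=\frac{u_1+u_2f}{u'_1+u'_2f}.$$
As $u$ and $u'$ are independent, $f$ is in turn a fractional linear
function of this element of the field $\Q[f]$. So $\theta_1$ commutes
with $f$.
\cqfd

\noindent
{\bf Remark.} Theorem \ref{main} also holds for $d=6$. Indeed, $n\geq2$
suffices everywhere above, except in passing from (\ref{twice}) to
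(\ref{killed}). If a projective manifold $Y$ is homotopy equivalent to
$X'$, the corresponding double cover of $Y$ extends the Hodge derivation
$\theta$ to $H^*(\tX',\C)$, where it commutes with $\iota$. Then
$\theta$ preserves $V$ and $V^*$, hence $V\otimes\W^2V^*$. So
$\theta(\delta)j=\theta(\delta j)-\delta\,\theta(j)=0$ for every $j$ in
this space, and (\ref{killed}) holds for $n=2$ as well.

\begin{thebibliography}{99}
\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W\l odarczyk.
Torification and factorization of birational maps, J. Amer. Math. Soc.
15 (2002), 531--572.
\bibitem{DEP} J.-P. Demailly, T. Eckl, T. Peternell. Line bundles on
complex tori and a conjecture of Kodaira, Comment. Math. Helv. 80
(2005), 229--242.
\bibitem{fulton} W. Fulton. {\it Introduction to toric varieties},
Annals of Math. Studies 131, Princeton University Press, 1993.
\bibitem{GS} P. Graf, M. Schwald. On the Kodaira problem for uniruled
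K\"ahler spaces, arXiv:1805.02277.
\bibitem{HW} C. Hacon, P. Wang. Algebraic approximation of minimal
models of K\"ahler varieties, arXiv:2612.29544.
\bibitem{hironaka} H. Hironaka. Flattening theorem in complex-analytic
geometry, Amer. J. Math. 97 (1975), 503--547.
\bibitem{huybrechts} D. Huybrechts. Projectivity of K\"ahler manifolds
-- Kodaira's problem (after C. Voisin), S\'eminaire Bourbaki, Exp. 954,
Ast\'erisque 311 (2007), 55--74.
\bibitem{kodaira} K. Kodaira. On compact analytic surfaces, III, Ann. of
Math. 78 (1963), 1--40.
\bibitem{voisin1} C. Voisin. On the homotopy types of compact K\"ahler
and complex projective manifolds, Invent. Math. 157 (2004), 329--343.
\bibitem{voisin2} C. Voisin. On the homotopy types of K\"ahler manifolds
and the birational Kodaira problem, arXiv:math/0410040; J. Differential
Geom. 72 (2006), 43--71.
\end{thebibliography}
\end{document}
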